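\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\ov}{\overline}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{maincorollary}[theorem]{Main Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Controlling the Non-Supercompact Strongly Compact Cardinals with Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apter and Hamkins proved that the members of a class of supercompact cardinals containing none of its limit points can be made strongly compact but not supercompact, with all other supercompact cardinals preserved. We give a short proof of their theorem. After a standard indestructibility preparation, we force once, with sets of disjoint intervals of ordinals. The same poset and the same lifting argument give both the version in which the chosen cardinals remain strong and the version in which they contain clubs of non-measurables.
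\end{abstract}

\section{Introducing the Main Theorem}

Every supercompact cardinal is strongly compact, and there are several ways to make the converse fail. Three of them form the background to this paper.

\begin{enumerate}
\item \emph{Taking limits.} Menas \cite{Me} showed that measurable limits of strongly compact cardinals are strongly compact, and that the first of them is not supercompact.

\item \emph{Destroying large cardinals below $\kappa$.} Magidor \cite{Ma} made the first measurable cardinal strongly compact by iterating Prikry forcing. In a second method, presented in \cite{AC1}, he iterated non-reflecting stationary sets and recovered strong compactness from a composite of two ultrapowers. Apter and Cummings \cite{AC2} adapted this so as to keep $\kappa$ strong.

\item \emph{Shooting a club through $\kappa$.} Hamkins \cite[Corollary 4.3]{H00} added a club of non-measurables to a strongly compact cardinal in three steps: Woodin's fast function forcing, the lottery preparation, and the club forcing itself.
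\end{enumerate}

In the other direction, Kimchi and Magidor \cite{KM} forced the two notions to agree except at measurable limit points, and Apter \cite{A98} combined this with Laver indestructibility \cite{L}. Apter and Hamkins \cite{AH} then showed how to decide, for a whole class of supercompact cardinals at once, which are to stay supercompact. We will prove their theorem in the following form.

\begin{maintheorem}\label{main}
Let $\K$ be the class of supercompact cardinals, and let $\A\subseteq\K$ contain none of its own limit points. There is a class forcing extension $\ov V$ with these properties.
\begin{enumerate}
\item[(1)] The supercompact cardinals of $\ov V$ are exactly the members of $\K-\A$.
\item[(2)] The strongly compact cardinals of $\ov V$ are exactly the members of $\K$ and the measurable limit points of $\K$. All of these are strongly compact in $V$.
\item[(3)] A limit point $\sigma$ of $\K$ is measurable in $\ov V$ iff it is measurable in $V$, and in that case $2^\sigma=\sigma^+$ in $\ov V$.
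\item[(4)] Whichever one of the following we select holds in $\ov V$: every $\kappa\in\A$ contains a club disjoint from the measurable cardinals (the \emph{club version}), or every $\kappa\in\A$ is strong (the \emph{strong version}).
\end{enumerate}
\end{maintheorem}

\noindent Clause (3) is slightly stronger than its counterpart in \cite{AH}, which concerns measurable limits of $\A$ at which the GCH already holds. As in \cite{AH}, there is an immediate consequence.

\begin{maincorollary}
If no supercompact cardinal is a limit of supercompact cardinals, then the conclusions of the Main Theorem hold for every $\A\subseteq\K$.
\end{maincorollary}

The proof in \cite{AH}, the only earlier one known to us, begins with a modification of the preparation of \cite{A98}. It then takes a product of further lottery iterations, one for each $\kappa\in\A$, and each of these has to protect the supercompact cardinals in its path all over again. The two versions use different iterations. One relies on the indestructibility theorem for strong compactness from \cite{H00}. The other relies on Magidor's term forcing argument and a separate lifting of extenders.

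We keep a preparation, which we prove in full, and replace everything after it by one explicit poset. Think of a fast function as a family of disjoint intervals. The ordinals that it does not jump over form a club. If no interval may begin in a given class $S$ of measurable cardinals, then this club avoids $S$. A supercompact cardinal that is jumped over sees only small forcing times closed forcing, so it survives. And if an embedding $j$ with critical point $\kappa$ has $\kappa\notin j(S)$, then a single long interval $[\kappa,\theta]$ splits the image of the poset into the poset itself and a highly closed factor, so $j$ lifts. The two versions of the theorem differ only in whether $S$ consists of the measurable or of the strong cardinals.

We end this section with our conventions and the standard results we use. General references are \cite{K} and \cite{C}. Stronger conditions are smaller. A poset is \emph{$\mu$-directed closed} if its directed subsets of size less than $\mu$ have lower bounds. It is \emph{$\mu$-strategically closed} if the player who moves at even and limit stages can keep a descending sequence going through all stages below $\mu$. The \emph{lottery sum} \cite{H00} of a set of posets is their disjoint union with a new top element. For regular $\eta<\lambda$, $\NR(\eta,\lambda)$ is the usual poset adding by initial segments a non-reflecting stationary subset of $\lambda$ whose points have cofinality $\eta$. It is $\eta$-directed closed and $\lambda$-strategically closed.

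An ordinal $\gamma$ is \emph{correct} if $V_\gamma\prec_{\Sigma_2}V$. The correct ordinals form a closed unbounded class $C$ of $\beth$-fixed points, and $\K\subseteq C$. Supercompactness and strongness are $\Pi_2$ properties, so they are absolute between $V_\gamma$ and $V$ for $\gamma\in C$. By reflection, every inaccessible member of $C$ is a limit point of $C$, and hence a limit of non-inaccessible members of $C$.

\begin{fact}[Diagonalization; see \cite{C}]\label{diag}
Let $M\subseteq N$ be inner models with $M^\theta\subseteq M$ in $N$, and let $\T$ be $\theta^+$-strategically closed in $M$. If $N$ counts at most $\theta^+$ dense subsets of $\T$ belonging to $M$, then $N$ contains an $M$-generic filter through any given condition.
\end{fact}

\begin{fact}[Minimal embeddings]\label{min}\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa$ is supercompact, then for arbitrarily large $\beth$-fixed points $\theta$ there is $j:V\to M$ with critical point $\kappa$ such that $\theta<j(\kappa)$, $M^\theta\subseteq M$, $|j(V_\theta)|\le\theta^+$, and no ordinal in $(\kappa,\theta]$ is correct in $M$.
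\item[(b)] If $\kappa$ is measurable, it has a normal ultrapower $i:V\to N$ in which it is not measurable. If $\kappa$ is strong, then for every $\lambda$ there is $i:V\to N$ with critical point $\kappa$ such that $\lambda<i(\kappa)$, $V_\lambda\subseteq N$, and $\kappa$ is not strong in $N$.
\end{enumerate}
\end{fact}

\noindent For (a), let $\theta=\beth_\theta>\kappa$ have cofinality $\kappa$, so that $\theta^{<\kappa}=\theta$ and, by Solovay \cite{So}, $2^\theta=\theta^+$. Take a normal fine measure on $P_\kappa\theta$ with $j(\kappa)$ least. Counting functions gives $|j(V_\theta)|\le\theta^+$. A normal fine measure on $P_\kappa\theta$ lying in $M$ would give $\kappa$ a smaller image, so $\kappa$ is not supercompact in $M$. But it is supercompact in $V_\gamma^M=V_\gamma$ for every limit $\gamma\in(\kappa,\theta]$, so no such $\gamma$ is correct in $M$. For (b), minimize $i(\kappa)$ in the same way, among normal measures or among $\lambda$-strong extenders for $\lambda=\beth_\lambda$ of cofinality above $\kappa$.

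\begin{fact}[Hamkins {\cite[Main Theorem and Lemma 13]{H03}}]\label{gap}
Let $\ov V$ arise from $V$ by adding a Cohen real and then doing $\omega_1$-strategically closed forcing. If $j:\ov V\to\ov M$ is the ultrapower by a countably complete ultrafilter of $\ov V$, then $j\rest V$ is an elementary embedding into $M=\ov M\cap V$, and $j\rest x\in V$ for all $x\in V$. In particular, every measurable or supercompact cardinal of $\ov V$ has the same property in $V$.
\end{fact}

\noindent This uses only the approximation and cover properties of $V\subseteq\ov V$. These hold for our class extension, since each of its sets lies in a set-generic subextension of the stated form.

\begin{fact}\label{classical}\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite{Me}} A measurable limit of strongly compact cardinals is strongly compact.
\item[(b)] {\rm\cite{LS}} Forcing of size less than $\kappa$ preserves the measurability and the supercompactness of $\kappa$.
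\item[(c)] {\rm\cite[Theorem 4.8]{SRK}} If $\delta$ is strongly compact and $\lambda\ge\delta$ is regular, then every stationary subset of $\lambda$ whose points have cofinality less than $\delta$ reflects.
\item[(d)] {\rm(See \cite[\S26]{K} and \cite[Lemma 2.1]{AC2}.)} If $e:V_{\sigma+1}\to V_{\kappa+1}$ is elementary with critical point $\sigma$, then the extenders derived from $e$ witness that $\sigma$ is strong in $V_\kappa$. A supercompact cardinal is strong and has stationarily many strong cardinals below it.
\end{enumerate}
\end{fact}

\section{Two Forcing Propositions}

The first proposition supplies the preparation. For $\alpha\in C$, let $\alpha^*$ be the next member of $C$, and let $\beta_\alpha=\sup((\K\cap\alpha)\cup\{\omega\})$.

\begin{prop}\label{prep}
There is a class forcing extension $W=V[G]$ in which the following hold.
\begin{enumerate}
\item[(a)] Every $\kappa\in\K$ is supercompact, and remains so after any $\kappa^+$-directed closed set forcing.
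\item[(b)] Every $\sigma\in C$ that is measurable in $V$ is measurable and satisfies $2^\sigma=\sigma^+$.
\item[(c)] For every $\alpha\in C$ that is not inaccessible in $V$, some regular $\lambda\in(\alpha,\alpha^*)$ has a non-reflecting stationary subset whose points have cofinality $\beta_\alpha^+$.
\end{enumerate}
\end{prop}

The second proposition describes the interval forcing. Let $\A$ and $S$ be classes of measurable cardinals, and let $\ov\A$ consist of $\A$ and its limit points. A condition of $\F=\F(\A,S)$ is a set $p$ of pairwise disjoint intervals $[\xi,\zeta]$ of ordinals, with $\xi\le\zeta<\sup\A$, such that
\begin{itemize}
\item no interval of $p$ begins in $S$ or meets $\ov\A$, and
\item for each inaccessible $\rho$, fewer than $\rho$ intervals of $p$ begin below $\rho$.
\end{itemize}
Conditions are ordered by reverse inclusion. Write $\F_{<\xi}$ and $\F_{>\zeta}$ for the conditions lying entirely below $\xi$ and entirely above $\zeta$. If $\kappa\le\sup\A$ is inaccessible, then $\F_{<\kappa}$ is a subset of $V_\kappa$ which depends only on $V_\kappa$, $\A\cap\kappa$ and $S\cap\kappa$.

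\begin{prop}\label{int}
The forcing $\F$ is $\omega_1$-directed closed and preserves ZFC. Let $H\subseteq\F$ be $V$-generic.
\begin{enumerate}
\item[(a)] Let $\sigma$ be inaccessible. Below some condition in $H$ we have $\F\cong\F^-\times\F_{>\zeta}$, where $\zeta\ge\sigma$, the factor $\F_{>\zeta}$ is $\sigma^+$-directed closed, and either $|\F^-|<\sigma$, or $\sigma\le\sup\A$ and $\F^-=\F_{<\sigma}$. The first alternative holds for $\sigma\in S-\ov\A$, and the second for $\sigma\in\ov\A$.
\item[(b)] If $\kappa\in\A$ is not a limit point of $\A$, then $V[H]$ has a closed unbounded subset of $\kappa$ disjoint from $S$.
\item[(c)] Let $j:V\to M$ have critical point $\kappa\le\sup\A$, and let $\theta\in[\kappa,j(\kappa))$ be a cardinal of an inner model $N$ with $M\subseteq N\subseteq V$. Suppose that
\begin{enumerate}
\item[(i)] in $N$, $M^\theta\subseteq M$ and $|j(V_{\kappa+1})|\le\theta^+$,
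\item[(ii)] $j(\A\cap\kappa)$ is disjoint from $(\kappa,\theta]$, and
\item[(iii)] either $\kappa$ is a limit point of $\A$, or $\kappa\notin j(S\cap\kappa)$.
\end{enumerate}
Then for every $V$-generic $h\subseteq\F_{<\kappa}$, the embedding lifts, definably in $V[h]$, to $j:V[h]\to M[j(h)]$, with $h\in M[j(h)]$.
\end{enumerate}
\end{prop}

Proposition \ref{prep} contains no new idea. It is a form of the preparations of \cite{L}, \cite{KM} and \cite{A98}, using Hamkins' lottery sums, with correct ordinals bounding the lotteries as strong cardinals do in \cite{AH}. The poset $\F$ is a variant of Woodin's fast function forcing, and splitting its image by one long jump is the standard way to lift through that forcing; see \cite[\S1]{H00}. Adding a club by naming intervals that it omits goes back to Baumgartner's forcing with finite conditions; see \cite{AS}. Our contribution is the observation that, once the left endpoints are restricted, this forcing alone does the work of both iterations of \cite{AH}.

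\begin{proof}[Proof of Proposition \ref{prep}]
Let $\PP$ be the Easton support class iteration which first adds a Cohen real and afterwards acts only at stages $\alpha\in C$, as follows.
\begin{itemize}
\item If $\alpha$ is inaccessible, force with $\Add(\alpha^+,1)$, and then with the lottery sum of all $\alpha^+$-directed closed posets of rank less than $\alpha^*$.
\item Otherwise, force with $\NR(\beta_\alpha^+,\alpha^{++})$.
\end{itemize}
Here $C$, $\alpha^*$, $\beta_\alpha$ and inaccessibility refer to $V$, while successor cardinals and posets are computed in the current extension. Let $G$ be generic and $W=V[G]$.

The usual facts about Easton iterations give the following. For $\alpha\in C$, we have $\PP_\alpha\in V_{\alpha^*}$, and the forcing from stage $\alpha$ on is $\alpha^+$-strategically closed. Thus $W$ satisfies ZFC. If $\alpha\in C$ is inaccessible, then $\PP_\alpha\subseteq V_\alpha$, and $W$ and $V[G_\alpha]$ have the same $V_{\alpha+1}$. For $\kappa\in\K$, the forcing from stage $\kappa$ on is $\kappa^+$-directed closed, because $\beta_\alpha\ge\kappa$ whenever $\alpha>\kappa$.

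Clause (c) holds because the later stages add no $\alpha^*$-sequences. Two lemmas give the other clauses.

\begin{lemma}
Clause (a) holds.
\end{lemma}

\begin{proof}
Fix $\kappa\in\K$. Each rank initial segment of $W$ agrees with that of $V[G_\gamma]$ for all large $\gamma$, and the forcing between $\kappa$ and $\gamma$ is $\kappa^+$-directed closed. So it suffices to show that $\kappa$ is supercompact after forcing with
\[
\B=\PP_\kappa*\Add(\kappa^+,1)*\dot\R,
\]
whenever $\dot\R$ names a $\kappa^+$-directed closed poset. Let $g=G_\kappa*a*r$ be generic for $\B$, and take $\theta$ and $j:V\to M$ as in Fact \ref{min}(a), with $\B\in V_\theta$.

In $M$, the cardinal $\kappa$ is an inaccessible limit of correct ordinals, so it is a lottery stage, and the next stage is above $\theta$. Hence $\R$ appears in the lottery. Below the condition selecting it, $j(\PP_\kappa)$ is $\B*\dot\T$, where $\T$ is $\theta^+$-strategically closed in $M[g]$. Since $|\B|<\theta$, the model $M[g]$ is closed under $\theta$-sequences in $V[g]$. The dense subsets of $\T$ have names in $j(V_\theta)$, so Fact \ref{diag} gives an $M[g]$-generic filter in $V[g]$. We obtain $j:V[G_\kappa]\to M[j(G_\kappa)]$, whose target is still closed under $\theta$-sequences in $V[g]$.

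That target therefore contains the directed set $j''(a*r)$, which has size less than $\theta$ and so has a lower bound in $j(\Add(\kappa^+,1)*\dot\R)$. Apply Fact \ref{diag} below this bound, with the same count of dense sets. Then $j$ lifts to $V[g]$ inside $V[g]$, and witnesses that $\kappa$ is $\theta$-supercompact there.
\end{proof}

\begin{lemma}
Clause (b) holds.
\end{lemma}

\begin{proof}
Let $j:V\to M$ be a normal ultrapower on $\sigma$. Then $j(\PP_\sigma)=\PP_\sigma*\dot\T$, where $\T$ is $\sigma^+$-strategically closed in $M[G_\sigma]$. Let $a$ be the Cohen subset of $\sigma^+$ added at stage $\sigma$. In $V[G_\sigma*a]$ we have $2^\sigma=\sigma^+$, so $|j(V_{\sigma+1})|\le\sigma^+$, and $M[G_\sigma]$ is closed under $\sigma$-sequences. By Fact \ref{diag}, $j$ lifts to $V[G_\sigma]$ inside $V[G_\sigma*a]$. Since $W$ has no new $\sigma$-sequences over $V[G_\sigma]$, the derived ultrafilter is a measure in $W$, and $2^\sigma=\sigma^+$ persists to $W$.
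\end{proof}

All three clauses of Proposition \ref{prep} are now established.
\end{proof}

\begin{proof}[Proof of Proposition \ref{int}]
The union of a directed family of conditions is a condition as long as it obeys the support requirement. So $\F$ is $\omega_1$-directed closed, and $\F_{>\zeta}$ is $|\zeta|^+$-directed closed. Splitting a condition into its lower and upper parts gives
\[
\F\cong\F_{<\sigma}\times\F_{>\sigma}\ \text{ for }\sigma\in\ov\A,
\qquad
\F\cong\F_{<\xi}\times\F_{>\zeta}\ \text{ below }\{[\xi,\zeta]\}.
\]
If $\A$ is bounded, then $\F$ is a set. Otherwise, for arbitrarily large $\sigma$ it is the product of a poset of size $\sigma$ and a $\sigma^+$-closed class, and Easton's argument shows that ZFC is preserved.

(a) For $\sigma\in\ov\A$, use the first factorization. If $\sigma>\sup\A$, then $\F$ itself has size less than $\sigma$. So suppose that $\sigma<\sup\A$ and $\sigma\notin\ov\A$. If no interval of a condition $p$ contains $\sigma$, then the intervals of $p$ that begin below $\sigma$ are bounded below $\sigma$, as is $\ov\A\cap\sigma$. We can therefore add $[\xi,\sigma]$ to $p$ for a large enough successor ordinal $\xi<\sigma$. By density, some interval $[\xi,\zeta]$ occurring in $H$ contains $\sigma$. Use the second factorization. If $\xi<\sigma$, then $|\F_{<\xi}|<\sigma$, and $\xi=\sigma$ is impossible when $\sigma\in S$.

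(b) Let $D$ be the set of ordinals below $\kappa$ that belong to no $(\xi,\zeta]$ with $[\xi,\zeta]$ occurring in $H$. The sets $(\xi,\zeta]$ are open, so $D$ is closed. By disjointness, $D$ contains all the left endpoints below $\kappa$. These are unbounded by density, since each condition's part below $\kappa$ and $\ov\A\cap\kappa$ are bounded in $\kappa$. The proof of (a) shows that $D\cap S\subseteq\ov\A\cap\kappa$. Hence a final segment of $D$ avoids $S$.

(c) Define $q\in j(\F_{<\kappa})$ as follows. If $\kappa$ is not a limit point of $\A$, let $q=\{[\kappa,\theta]\}$. This is a condition by (iii) and because $j(\ov\A\cap\kappa)=\ov\A\cap\kappa$. If $\kappa$ is a limit point of $\A$, then $\kappa\in j(\ov\A\cap\kappa)$, so no interval can contain $\kappa$. In this case let $q=\{[\kappa+1,\theta]\}$, which is a condition by (ii), or $q=\emptyset$ if $\theta=\kappa$. In every case, below $q$ we have
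\[
j(\F_{<\kappa})\cong\F_{<\kappa}\times\T,
\]
where $\T$ consists of the conditions above $\theta$ and is $\theta^+$-directed closed in $M$. By (i) and Fact \ref{diag}, there is an $M$-generic $t\subseteq\T$ in $N$. As $h$ is $V$-generic, it is $M[t]$-generic. Thus $h$, $q$ and $t$ generate an $M$-generic filter on $j(\F_{<\kappa})$. This filter contains $j''h=h$, so $j$ lifts.
\end{proof}

\section{Proving the Main Theorem}

\begin{proof}[Proof of Main Theorem \ref{main}]
Let $W=V[G]$ be the model constructed for Proposition \ref{prep}. For the club version, let $S$ be the class of measurable cardinals of $W$. For the strong version, let it be the class of strong cardinals of $W$. In both cases $\K\subseteq S$. Force over $W$ with $\F=\F(\A,S)$, and let $\ov V=W[H]$. Fact \ref{gap} applies to $V\subseteq\ov V$, so there are no new measurable or supercompact cardinals.

When we consider an inaccessible $\sigma$ of $W$, we factor $\F$ as in Proposition \ref{int}(a), and write $W^+$ for the extension of $W$ by the closed factor $\F_{>\zeta}$. Thus $\ov V$ is an extension of $W^+$ by $\F^-$. The models $W$ and $W^+$ have the same $V_{\sigma+1}$, so when $\F^-=\F_{<\sigma}$ we may apply Proposition \ref{int}(c) in $W^+$.

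If $\sigma\in\K$, then $\sigma$ is supercompact in $W^+$ by Proposition \ref{prep}(a). This is so even when $\F_{>\zeta}$ is a proper class: for each $\mu\in\A$ above $\zeta$, its part below $\mu$ is a set, and by Easton's lemma the rest adds no further subsets of $\mu$.

\begin{lemma}\label{compact}
Every $\kappa\in\A$ is strongly compact in $\ov V$. In the strong version it is also strong.
\end{lemma}

\begin{proof}
We compose a short ultrapower with a supercompactness ultrapower, a device of Menas and Magidor. Work in $W^+$, and fix a $\beth$-fixed point $\lambda>\kappa$. Since $\kappa$ is supercompact in both $W$ and $W^+$, and the two have the same $V_\kappa$, the set $S\cap\kappa$ consists of the measurable (respectively strong) cardinals of $W^+$ below $\kappa$. By Fact \ref{min}(b) there is $i:W^+\to N$ with critical point $\kappa$ and $\kappa\notin i(S\cap\kappa)$. In the strong version we also arrange that $\lambda<i(\kappa)$ and $V_\lambda\subseteq N$.

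In $N$, the cardinal $i(\kappa)$ is supercompact. Fact \ref{min}(a), applied there, gives $\theta>i(\lambda)$ and $k:N\to M$ with critical point $i(\kappa)$. Let $j=k\circ i$. Then (i) of Proposition \ref{int}(c) holds by the choice of $k$, (ii) holds because $\A\cap\kappa$ is bounded in $\kappa$, and (iii) holds because $k(\kappa)=\kappa$. So $j$ lifts to $\ov V$, inside $\ov V$.

The set $s=k''i(\lambda)$ belongs to $M$, has size at most $\theta<j(\kappa)$ there, and satisfies $j''\lambda\subseteq s\subseteq j(\lambda)$. Hence $\{X\subseteq P_\kappa\lambda : s\in j(X)\}$ is a fine $\kappa$-complete ultrafilter in $\ov V$. In the strong version, $M$ contains the $V_\lambda$ of $W^+$. The target of the lifted embedding also contains the generic for $\F_{<\kappa}$, so it contains the $V_\lambda$ of $\ov V$. Thus the same embedding witnesses that $\kappa$ is $\lambda$-strong.
\end{proof}

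\begin{lemma}\label{notsc}
No $\kappa\in\A$ is supercompact in $\ov V$. In the club version, $\kappa$ contains a club disjoint from the measurable cardinals of $\ov V$.
\end{lemma}

\begin{proof}
By Proposition \ref{int}(b), there is in $\ov V$ a club $D\subseteq\kappa$ disjoint from $S$.

In the club version, a measurable cardinal of $\ov V$ belonging to $C$ is measurable in $V$, and so belongs to $S$ by Proposition \ref{prep}(b). Hence the club $D\cap C$ contains no measurable cardinal of $\ov V$, and $\kappa$ is not supercompact.

In the strong version, suppose that $j:\ov V\to\ov M$ is a $|V_{\kappa+1}|$-supercompactness ultrapower with critical point $\kappa$. Then $\kappa\in j(D)$. We will show that also $\kappa\in j(S\cap\kappa)$, a contradiction. Let $M=\ov M\cap V$, and let $e$ be the restriction of $j$ to the $V_{\kappa+1}$ of $V$. By Fact \ref{gap} and the closure of $\ov M$, we have $e\in M$. Consider
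\[
j:V[G_\kappa]\to N=M[j(G_\kappa)].
\]
The first $\kappa$ stages of $j(G_\kappa)$ are $G_\kappa$, and the later stages add no subsets of $\kappa$. So $N$, $M[G_\kappa]$ and $V[G_\kappa]$ have the same $V_{\kappa+1}$. Every member of this set has a $\PP_\kappa$-name $\tau$ in the domain of $e$, and
\[
j(\tau_{G_\kappa})=e(\tau)_{j(G_\kappa)}.
\]
Therefore $N$ contains the elementary embedding $j\rest V^N_{\kappa+1}:V^N_{\kappa+1}\to V^N_{j(\kappa)+1}$. By Fact \ref{classical}(d), $\kappa$ is strong in $V^N_{j(\kappa)}=j(V^W_\kappa)$. Since $S\cap\kappa$ is the set of strong cardinals of $V_\kappa^W$, this says that $\kappa\in j(S\cap\kappa)$.
\end{proof}

\begin{lemma}\label{sc}
Every $\kappa\in\K-\A$ is supercompact in $\ov V$.
\end{lemma}

\begin{proof}
We know that $\kappa$ is supercompact in $W^+$. If $\kappa\notin\ov\A$, then $|\F^-|<\kappa$, and Fact \ref{classical}(b) applies. Otherwise $\kappa$ is a limit point of $\A$, and $\F^-=\F_{<\kappa}$. Take $\theta$ and $j:W^+\to M$ from Fact \ref{min}(a). The members of $\A\cap\kappa$ are supercompact in $V_\kappa^W=V_\kappa^{W^+}$, and hence in $W^+$. So the members of $j(\A\cap\kappa)$ are correct in $M$, and none lies in $(\kappa,\theta]$. By Proposition \ref{int}(c) with $N=W^+$, the embedding lifts, and $\kappa$ is $\theta$-supercompact in $\ov V$.
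\end{proof}

\begin{lemma}\label{meas}
If $\sigma$ is a measurable limit point of $\K$ in $V$, then in $\ov V$ it is measurable and $2^\sigma=\sigma^+$.
\end{lemma}

\begin{proof}
As $\sigma\in C$, both conclusions hold in $W$ by Proposition \ref{prep}(b), and so they hold in $W^+$. The equation $2^\sigma=\sigma^+$ survives because $|\F^-|\le\sigma$. If $|\F^-|<\sigma$, measurability survives by Fact \ref{classical}(b). Otherwise $\F^-=\F_{<\sigma}$. Take a normal ultrapower $j$ of $W^+$ in which $\sigma$ is not measurable, so that $\sigma\notin j(S\cap\sigma)$. It lifts by Proposition \ref{int}(c), with $\theta=\sigma$ and $N=W^+$.
\end{proof}

\begin{lemma}\label{noother}
Every strongly compact cardinal of $\ov V$ is a member or a limit point of $\K$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is a counterexample, and let $\beta=\sup((\K\cap\delta)\cup\{\omega\})<\delta$. By Proposition \ref{prep}(c), every non-inaccessible $\alpha\in C$ above $\delta$ with $\K\cap(\delta,\alpha)=\emptyset$ provides, in $W$, a non-reflecting stationary subset $E_\alpha$ of a regular $\lambda_\alpha\in(\alpha,\alpha^*)$. Its points have cofinality $\beta^+<\delta$. Non-reflection is upward absolute. So, to contradict Fact \ref{classical}(c), we need only find one such $\alpha$ for which $\lambda_\alpha$ is still regular and $E_\alpha$ still stationary in $\ov V$.

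If $\K$ has no member above $\delta$, then $|\F|<\delta$, and any $\alpha$ will do. Otherwise, let $\kappa$ be the first such member. In $W$, the set $S\cap\kappa$ is stationary by Fact \ref{classical}(d), so we may choose $\sigma\in S\cap C\cap(\delta,\kappa)$. Then $\sigma\notin\ov\A$, so $\ov V$ is obtained from $W$ by $\sigma^+$-closed forcing followed by forcing $\F^-$ of size less than $\sigma$. Any non-inaccessible $\alpha\in C$ with $\delta,|\F^-|<\alpha<\sigma$ will do.
\end{proof}

We can now read off the theorem. Clause (1) follows from Lemmas \ref{notsc} and \ref{sc} and Fact \ref{gap}. Clause (3) follows from Lemma \ref{meas} and Fact \ref{gap}. Clause (4) is contained in Lemmas \ref{compact} and \ref{notsc}. For clause (2), the members of $\K$ are strongly compact in $\ov V$ by Lemmas \ref{compact} and \ref{sc}. Their measurable limit points are strongly compact in both $V$ and $\ov V$ by Fact \ref{classical}(a). Lemma \ref{noother} excludes all other cardinals.
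\end{proof}

We close with a comment on the hypothesis on $\A$. If a member of $\A$ were a limit point of $\A$, the proof of Lemma \ref{sc} would show that $\F$ leaves it supercompact. Apter and Hamkins handle classes of finite Cantor--Bendixson rank by applying the Main Theorem finitely many times, and that deduction can be made equally well from the proof given here.

\end{document}
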